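\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{A short proof that regular tripartite tournaments\\ have approximate Hamilton decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Braccio, Lada, Patel, Pehova and Skokan proved in 2025 that every regular tripartite tournament on $3n$ vertices has $(1-o(1))n$ edge-disjoint Hamilton cycles. We give a short proof which needs neither robust outexpanders nor an analysis of extremal tournaments. The argument shows that every dense regular digraph without a sparse cut has an approximate Hamilton decomposition.
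\end{abstract}

\section{Introduction}\label{sec:intro}

A digraph is \emph{$d$-regular} if all its indegrees and outdegrees equal $d$. Such a digraph has room for at most $d$ edge-disjoint Hamilton cycles, and a family of exactly $d$ is called a \emph{Hamilton decomposition}. K\"uhn and Osthus~\cite{KO13} showed that large dense regular digraphs with a property called robust outexpansion have Hamilton decompositions. This settled Kelly's conjecture for large regular tournaments, as well as its analogue for $r$-partite tournaments with $r\ge4$~\cite{KO14}. The bipartite analogue was proved approximately by Liebenau and Pehova~\cite{LP}, and exactly for large orders by Granet~\cite{Granet}.

A \emph{regular tripartite tournament} is an $n$-regular orientation of $K_{n,n,n}$. Here the analogue, conjectured in~\cite{KO14}, fails: Granet~\cite{Granet} observed that reversing one triangle in a blow-up of the directed triangle gives a counterexample. Di Braccio, Lada, Patel, Pehova and Skokan established the following approximate form.

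\begin{theorem}[{\cite[Theorem 1.1]{DLPPS}}]\label{thm:main}
Let $\delta>0$ and let $n$ be sufficiently large. Then any regular tripartite tournament on $3n$ vertices has at least $(1-\delta)n$ edge-disjoint Hamilton cycles.
\end{theorem}

Their proof applies the K\"uhn--Osthus theorem when the tournament is a robust outexpander. Otherwise they show that it is close to a member of an explicit family, and construct the cycles in two separate regimes, using the cycle partition theorem of Lo, Patel and Y\i ld\i z~\cite{LPY} and the packing method of Ferber, Long and Sudakov~\cite{FLS}.

We give a proof which treats all the tournaments at once and uses none of these results. Beyond textbook facts, it relies only on the van der Waerden bound for permanents and Erd\H{o}s's theorem on complete partite hypergraphs. Say that a digraph $G$ on vertex set $V$ is \emph{$\gamma$-cut-dense} if for every $S\subseteq V$ it has at least $\gamma|S||V\sm S|$ edges from $S$ to $V\sm S$. Regular tripartite tournaments are easily seen to be $\frac1{12}$-cut-dense, so it is enough to prove the following.

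\begin{theorem}\label{thm:general}
Let $\gamma,\delta>0$ and let $N$ be sufficiently large. Then any $d$-regular $\gamma$-cut-dense digraph on $N$ vertices has at least $(1-\delta)d$ edge-disjoint Hamilton cycles.
\end{theorem}

\paragraph{Proof Outline.}
We show that in a regular cut-dense digraph, \emph{any} cycle factor with $o(N)$ cycles can be turned into a Hamilton cycle by changing $o(N)$ edges. Given this, we set aside a regular cut-dense reserve of small linear degree. We repeatedly take a factor with few cycles from the rest of the digraph, make it Hamiltonian using the reserve, and put the discarded edges of the factor into the reserve. The reserve stays exactly regular and changes by only $o(N^2)$ edges in total, so it stays cut-dense.

Several ingredients have earlier sources. Finding factors with few cycles by permanent estimates and repairing them from a reserve is the approach of Frieze and Krivelevich~\cite{FK}; see also~\cite{FKS}. Splitting a dense regular graph into well-connected parts and balancing these with a few edges follows~\cite{KLOS,GL} and, for digraphs, \cite{LPY}. Cycle factors serve as templates for balanced edge sets in~\cite{DLPPS}. Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS} used blown-up cycles in an auxiliary graph, ordered along a Hamilton cycle, to split that cycle into a prescribed number of cycles. We use such blow-ups to remove non-edges from a spanning cycle, in the spirit of the Bondy--Chv\'atal closure~\cite{BC}. This lets us treat the well-connected parts as if they were complete, which makes balancing and merging easy.

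\paragraph{Organization.}
Section~\ref{sec:prelim} contains notation and standard tools. In Section~\ref{sec:one} we convert one factor into a Hamilton cycle, and in Section~\ref{sec:pack} we deduce Theorems~\ref{thm:general} and~\ref{thm:main}. Further consequences appear in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{Digraphs.}
Unless stated otherwise, digraphs have no loops or parallel edges, although they may contain both $xy$ and $yx$. The vertex set is $V$, with $|V|=N$, and we identify a digraph with its edge set. The edge $xy$ has \emph{tail} $x$ and \emph{head} $y$. We write $e_G(S,T)$ for the number of edges of $G$ in $S\times T$, and $d^+_G(x,S)$ and $d^-_G(x,S)$ for the numbers of outneighbours and inneighbours of $x$ in $S$. If $G$ is $d$-regular, with or without loops, then
\begin{equation}\label{eq:cut}
e_G(S,V\sm S)=d|S|-e_G(S,S)=e_G(V\sm S,S).
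\end{equation}
If $G$ is also $\gamma$-cut-dense, then taking $|S|=1$ gives $d\ge\gamma(N-1)$.

\paragraph{Factors.}
A \emph{factor} is a $1$-regular digraph on $V$, where loops are allowed and count as cycles. It need not lie in the digraph $G$ under consideration; when it does, we call it a \emph{factor of $G$}. A \emph{spanning cycle} is a factor with one cycle. By K\"onig's theorem, a $d$-regular digraph decomposes into $d$ factors.

\paragraph{Asymptotic notation.}
In Section~\ref{sec:one} we work with a sequence of digraphs for which $N\to\infty$, and suppress the index. The symbols $o(\cdot)$, $O(\cdot)$ and $\Omega(\cdot)$ refer to this sequence, and a \emph{constant} is the same for all of its terms. Logarithms are natural.

\subsection{Standard tools}

We use Erd\H{o}s's theorem in its partite form.

\begin{theorem}[\cite{Erdos}]\label{thm:erdos}
Let $\ell,q\ge2$ be integers, let $c>0$, and let $N$ be sufficiently large. Then every subset of $V^\ell$ of size at least $cN^\ell$ contains a product $X_1\times\dots\times X_\ell$ with $|X_1|=\dots=|X_\ell|=q$.
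\end{theorem}

The van der Waerden bound is due to Egorychev and Falikman.

\begin{theorem}[\cite{Ego,Fal}]\label{thm:vdw}
Every doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N\ge e^{-N}$.
\end{theorem}

It has the following well-known consequence; see~\cite{CDGHMM} for a much sharper estimate.

\begin{lemma}\label{lem:few}
Every $d$-regular digraph $G$ with $d\ge2$ has a factor with at most $2N/\log d$ cycles.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:vdw}, $G$ has at least $(d/e)^N$ factors. Order $V$, and list the edges of a factor cycle by cycle, starting each cycle at the first unvisited vertex. The factor is determined by the set of positions in this list at which a cycle closes, together with a choice among $d$ outneighbours at each other position. So at most $2^Nd^{N-2N/\log d}=(2d/e^2)^N<(d/e)^N$ factors have more than $2N/\log d$ cycles.
\end{proof}

Our reserve comes from a routine fourth moment calculation.

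\begin{lemma}\label{lem:reserve}
For every regular digraph $G$ and $p\in[0,1]$, there is a regular spanning subdigraph $R$ of $G$ such that $|e_R(S,T)-p\,e_G(S,T)|\le2N^{7/4}$ for all $S,T\subseteq V$.
\end{lemma}

\begin{proof}
Decompose $G$ into factors, with permutation matrices $A_1,\dots,A_d$. Put each factor into $R$ independently with probability $p$, let $\xi_1,\dots,\xi_d$ be the indicators of these events, and set $M=\sum_i(\xi_i-p)A_i$. Expand $\operatorname{tr}(MM^{\mathsf T}MM^{\mathsf T})$ as a sum over quadruples of indices. A term has mean zero unless its indices split into two equal pairs. There are at most $3d^2$ such terms, each at most $N$. Hence for some outcome the operator norm of $M$ satisfies $\|M\|^4\le\operatorname{tr}(MM^{\mathsf T}MM^{\mathsf T})\le3N^3$. Then $|\mathbf 1_S^{\mathsf T}M\mathbf 1_T|\le N\|M\|\le2N^{7/4}$ for all $S,T$.
\end{proof}

\section{From a factor to a Hamilton cycle}\label{sec:one}

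The aim of this section is to prove the following lemma.

\begin{lemma}\label{lem:key}
For all $\gamma,\beta>0$ there are $\mu>0$ and $N_0$ with the following property. If $G$ is a regular $\gamma$-cut-dense digraph on $N\ge N_0$ vertices and $F$ is a factor of $G$ with at most $\mu N$ cycles, then $G$ has a Hamilton cycle $C$ with $|C\sm F|\le\beta N$.
\end{lemma}

Suppose that this fails for some $\gamma$ and $\beta$. Then there is a sequence of counterexamples $(G,F)$ in which $N\to\infty$ and $F$ has $o(N)$ cycles. We fix such a sequence for the whole section. The degree $d$ of $G$ is at least $\alpha N$, where $\alpha=\gamma/2$.

Let $\pi(x)$ be the successor of $x$ in $F$, and define an auxiliary digraph $D$ on $V$ by
\[
xz\in D\quad\Longleftrightarrow\quad x\pi(z)\in G.
\]
Thus $D$ is $d$-regular, with a loop at each vertex. We first split $D$ into well-connected parts (Section~\ref{sec:partition}). These determine a set of \emph{flexible} pairs, which a spanning cycle close to $F$ may use as if they were edges of $G$ (Section~\ref{sec:flexible}). We then construct such a cycle (Section~\ref{sec:cycle}).

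\subsection{The partition lemma}\label{sec:partition}

\begin{lemma}\label{lem:partition}
After passing to a subsequence, there are a constant $k$ and a partition $V=U_1\cup\dots\cup U_k$ such that
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item\label{P1} each part has size $\Omega(N)$, and $o(N^2)$ edges of $D$ join different parts;
\item\label{P2} for every constant $\eta>0$ there is a constant $\lambda\in(0,1)$ such that, for large $N$, we have $e_D(S,U_i\sm S)\ge2\lambda N^2$ whenever $S\subseteq U_i$ and $|S|,|U_i\sm S|\ge\eta N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the integers $k$ for which some subsequence has partitions into $k$ parts satisfying~\ref{P1}; one of them is $k=1$. Each part $U$ of such a partition has $d|U|\le|U|^2+o(N^2)$, so $|U|\ge d-o(N)$ and $k\le1/\alpha$. Take the largest such $k$, with its subsequence and partitions. If~\ref{P2} fails, then along a further subsequence some part $U_i$ splits into sets $S$ and $U_i\sm S$ of size $\Omega(N)$ with $e_D(S,U_i\sm S)=o(N^2)$. By~\ref{P1} only $o(N^2)$ edges leave $S$, and by~\eqref{eq:cut} equally many enter it. Splitting $U_i$ therefore preserves~\ref{P1}, contrary to the choice of $k$.
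\end{proof}

Fix this subsequence and partition, and define the constants
\[
K=4^k,\qquad \eta=\frac{\alpha}{7kK^2}.
\]
Call a vertex \emph{typical} if in $D$ it has fewer than $\eta N$ outneighbours and fewer than $\eta N$ inneighbours outside its own part. As $d\ge2\eta N$, it then has at least $\eta N$ of each inside its own part. By~\ref{P1}, all but $o(N)$ vertices are typical.

Next we find a blown-up cycle through any two large subsets of a part.

\begin{lemma}\label{lem:blowup}
There are constants $\rho>0$ and $\ell_0$ such that the following holds for large $N$. Let $A$ and $B$ be subsets of the same part $U$ with $|A|,|B|\ge\eta N$, and let $Z\subseteq V$ with $|Z|\le\rho N$. Then there are $1\le j<\ell\le\ell_0$ and disjoint sets $X_1,\dots,X_\ell\subseteq V\sm Z$, each of size $2\ell+1$, such that $X_1\subseteq A$, $X_j\subseteq B$, and $X_h\times X_{h+1}\subseteq D$ for all $h$ modulo $\ell$.
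\end{lemma}

\begin{proof}
Give a walk $x_1\dots x_h$ in $D$ the weight $N^{-h}$. Take $\lambda$ from~\ref{P2}, and put $m=\lceil1/\lambda\rceil$ and $c=\eta\lambda^m/2$. We first show that, for any $A$ and $B$ as in the statement,
\begin{equation}\label{eq:walks}
\text{the walks from $A$ to $B$ with at most $m$ edges have total weight at least $c$.}
\end{equation}
Let $S_0=A$ and $S_{h+1}=S_h\cup\{v\in U:d^-_D(v,S_h)\ge\lambda N\}$. As long as $|U\sm S_h|\ge\eta N/2$, we have
\[
2\lambda N^2\le e_D(S_h,U\sm S_h)\le N|S_{h+1}\sm S_h|+\lambda N^2,
\]
so the next step adds at least $\lambda N$ vertices. Hence $|U\sm S_m|<\eta N/2$, and so $|B\cap S_m|\ge\eta N/2$. By induction on $h$, the walks with at most $h$ edges from $A$ to any given vertex of $S_h$ have total weight at least $\lambda^h/N$. Summing over $B\cap S_m$ gives~\eqref{eq:walks}.

There are at least $(\eta N/2)^2$ pairs of typical vertices $a\in A$, $b\in B$. For each pair, apply~\eqref{eq:walks} to the outneighbourhood of $a$ and the inneighbourhood of $b$ in $U$, and again with $a$ and $b$ exchanged. Any two of the resulting walks $W$ and $W'$, one from each application, give a closed walk with cyclic vertex sequence $aWbW'$. These sequences have length at most $\ell_0=2m+4$ and total weight at least $(\eta c/2)^2$. So for some $j<\ell\le\ell_0$ there are at least $c'N^\ell$ closed walks $x_1\dots x_\ell x_1$ with $x_1\in A$ and $x_j\in B$, where $c'=(\eta c/(2\ell_0))^2$.

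Set $\rho=c'/(3\ell_0)$. At most $c'N^\ell/3$ of the tuples $(x_1,\dots,x_\ell)$ meet $Z$, and $O(N^{\ell-1})$ repeat a vertex. Apply Theorem~\ref{thm:erdos} to the remaining tuples, of which there are at least $c'N^\ell/2$.
\end{proof}

\subsection{Flexible pairs}\label{sec:flexible}

For $i\in[k]$, let
\[
P_i=\{x\in V:d^+_G(x,\pi(U_i))\ge\eta N\},\qquad Q_i=\{y\in V:d^-_G(y,U_i)\ge\eta N\}.
\]
For a typical vertex $x$, the statements $x\in U_i$, $x\in P_i$ and $\pi(x)\in Q_i$ are equivalent. Therefore
\begin{equation}\label{eq:PQ}
|P_i\triangle U_i|=o(N)\qquad\text{and}\qquad|Q_i\triangle\pi(U_i)|=o(N).
\end{equation}
Note that a vertex may lie in several of the sets $P_i$, or in several of the sets $Q_i$.

\begin{defn}[flexible, rigid]
An ordered pair $xy$, not necessarily an edge of $G$, is \emph{flexible} if it belongs to $P_i\times Q_i$ for some $i$. An edge of $G$ which is not flexible is \emph{rigid}.
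\end{defn}

\begin{lemma}\label{lem:remove}
Let $N$ be large, let $C$ be a spanning cycle with $|C\sm F|\le\rho N$, and let $uv\in C\sm G$ be flexible. Then there is a spanning cycle obtained from $C$ by replacing $uv$ and at most $3\ell_0$ other edges with edges of $G$.
\end{lemma}

\begin{proof}
Choose $i$ with $uv\in P_i\times Q_i$, and apply Lemma~\ref{lem:blowup} to
\[
A=\{a\in U_i:u\pi(a)\in G\},\qquad B=\{b\in U_i:bv\in G\},\qquad Z=\{x:x\pi(x)\notin C\}.
\]
Note that $u\in Z$, since $uv\notin F$.

We shrink the resulting sets $X_1,\dots,X_\ell$ to triples lying on pairwise disjoint subpaths of $C-uv$. To do so, walk along this path until three vertices of one set have been seen, and shrink that set to these three. Then continue along the path with the remaining sets, counting afresh. Each stage passes at most two vertices of every set that still remains, so $2\ell+1$ vertices per set suffice. Finally, discard one vertex of $X_h$ for each $h>j$. Now $|X_h|=3$ for $h\le j$ and $|X_h|=2$ for $h>j$.

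Delete from $C$ the edge $uv$ and the edges $x\pi(x)$ with $x\in X_1\cup\dots\cup X_\ell$. This leaves a family of paths, some possibly single vertices. Their endpoints and startpoints are partitioned, respectively, by the sets
\[
T_h=\begin{cases}X_\ell\cup\{u\}&\text{if }h=\ell,\\ X_h&\text{otherwise,}\end{cases}
\qquad\quad
S_h=\begin{cases}\pi(X_{j+1})\cup\{v\}&\text{if }h=j,\\ \pi(X_{h+1})&\text{otherwise,}\end{cases}
\]
with indices modulo $\ell$. Both $T_h$ and $S_h$ have size $2$ if $j<h<\ell$, and both have size $3$ otherwise. Moreover $T_h\times S_h\subseteq G$ for every $h$, because $X_h\times X_{h+1}\subseteq D$, $X_1\subseteq A$, $X_j\subseteq B$ and $j\ne\ell$.

Form a directed multigraph on $[\ell]$, with loops allowed, in which each path from $S_h$ to $T_{h'}$ is represented by an arc from $h$ to $h'$. Every indegree equals the corresponding outdegree, as $|T_h|=|S_h|$. For each $h$, the path left between two consecutive vertices of $X_h$ starts in $\pi(X_h)\subseteq S_{h-1}$ and ends in $T_h$. So the multigraph is connected, and hence has an Euler tour. This tour arranges all the paths cyclically so that a path ending in $T_h$ is followed by one starting in $S_h$. Joining consecutive paths by edges of $G$ gives the required cycle.
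\end{proof}

\subsection{Building a spanning cycle}\label{sec:cycle}

Flexible pairs alone may not contain a factor. We now show that it is enough to add a few rigid edges, and that these can be chosen vertex-disjoint.

\begin{lemma}\label{lem:balance}
For large $N$, there is a factor consisting of flexible pairs and a set $L$ of $o(N)$ pairwise vertex-disjoint rigid edges.
\end{lemma}

\begin{proof}
By~\ref{P1}, all but $o(N^2)$ edges of $G$ lie in $\bigcup_i U_i\times\pi(U_i)$. So by~\eqref{eq:PQ} there are $o(N^2)$ rigid edges. A vertex outside $P_i$ sends fewer than $\eta N$ edges to $\pi(U_i)$, while a vertex in $P_i$ sends at most $|\pi(U_i)\sm Q_i|=o(N)$ rigid edges there. Thus each vertex is the tail of at most $k\eta N$ rigid edges, and similarly the head of at most $k\eta N$. In particular, each edge shares a vertex with at most $4k\eta N<d/K^2$ rigid edges.

Define the \emph{type} of a rigid edge $xy$ to be $(\{i:x\in P_i\},\{i:y\in Q_i\})$. There are $K$ possible types; let $m_\tau$ be the number of rigid edges of type $\tau$. Decompose $G$ into $d$ factors and choose one of them, $M$, uniformly at random. The number $b_\tau$ of rigid edges of type $\tau$ in $M$ has mean $m_\tau/d$, so it exceeds $Km_\tau/d$ with probability less than $1/K$. We may therefore fix $M$ with $b_\tau\le Km_\tau/d$ for all $\tau$.

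Greedily choose a set $L$ of vertex-disjoint rigid edges of $G$ with exactly $b_\tau$ of each type $\tau$, treating the types in increasing order of $m_\tau$. When an edge of type $\tau$ is needed, at most $K^2m_\tau/d$ edges have been chosen. They meet fewer than $m_\tau$ rigid edges, so a choice is available. We have $|L|\le K\sum_\tau m_\tau/d=o(N)$.

Pair each rigid edge $xy$ of $M$ with its own edge $x'y'\in L$ of the same type. The map $x\mapsto x'$ is injective and preserves membership of each $P_i$. Extending it within each cell of the Venn diagram of these sets, we obtain a permutation $f$ of $V$ with $f(P_i)=P_i$ for all $i$. Likewise, $y\mapsto y'$ extends to a permutation $g$ with $g(Q_i)=Q_i$ for all $i$. The factor $\{f(x)g(y):xy\in M\}$ consists of $L$ and flexible pairs.
\end{proof}

\begin{lemma}\label{lem:cycle}
For large $N$, there is a spanning cycle $C$ with $|C\sm F|=o(N)$ such that every pair in $C\sm G$ is flexible.
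\end{lemma}

\begin{proof}
Take the factor from Lemma~\ref{lem:balance}, and give each of its edges outside $L$ a colour $i$ such that the edge lies in $P_i\times Q_i$. Let $P_i'\subseteq P_i$ and $Q_i'\subseteq Q_i$ be the sets of tails and heads of colour $i$, so that $|P_i'|=|Q_i'|$. The sets $P_i'$ cover all but $|L|=o(N)$ vertices, as do the sets $Q_i'$. Hence~\eqref{eq:PQ} gives
\begin{equation}\label{eq:PQ'}
|P_i'\triangle U_i|=o(N)\qquad\text{and}\qquad|Q_i'\triangle\pi(U_i)|=o(N).
\end{equation}

If we replace the edges of colour $i$ by any bijection from $P_i'$ to $Q_i'$, we still have a factor consisting of $L$ and flexible pairs. For each $i$, choose a bijection which agrees with $\pi$ on $P_i'\cap\pi^{-1}(Q_i')$. By~\eqref{eq:PQ'}, the new factor has $o(N)$ edges outside $F$. Each of its cycles either contains such an edge or is a cycle of $F$, so it has $o(N)$ cycles.

Whenever two edges $xy$ and $x'y'$ of the same colour lie on different cycles, replace them by $xy'$ and $x'y$ in that colour. This merges the two cycles. After $o(N)$ such steps we reach a factor $C$ with $|C\sm F|=o(N)$ in which each colour appears on only one cycle.

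Suppose that $C$ has more than one cycle, and let $S$ be the vertex set of one of them. Each set $P_i'\cup Q_i'$ is contained in $S$ or in $V\sm S$. By~\ref{P1} and~\eqref{eq:PQ'}, all but $o(N^2)$ edges of $G$ lie in $\bigcup_iP_i'\times Q_i'$, so $e_G(S,V\sm S)=o(N^2)$. On the other hand, $L$ contains no cycle, so every cycle of $C$ has a coloured edge and thus contains some $P_i'$. Both $S$ and $V\sm S$ therefore have size $\Omega(N)$. This is impossible, as $G$ is $\gamma$-cut-dense.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take $C$ from Lemma~\ref{lem:cycle} and put $q=|C\sm F|=o(N)$. At most $q$ edges of $C$ are missing from $G$, and all of them are flexible. Remove them one at a time using Lemma~\ref{lem:remove}. That lemma remains applicable, because it adds only edges of $G$ and the number of edges outside $F$ never exceeds $(3\ell_0+2)q=o(N)$. We end with a Hamilton cycle of $G$ which, for large $N$, has at most $\beta N$ edges outside $F$. This contradicts the choice of our sequence.
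\end{proof}

\section{Approximate decompositions}\label{sec:pack}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $\delta<1$. Put $p=\delta/3$ and $\beta=(p\gamma)^2/16$. Let $G$ be the given digraph and take $R\subseteq G$ from Lemma~\ref{lem:reserve}. The case $S=T=V$ shows that the degree $r$ of $R$ is within $2N^{3/4}$ of $pd$. Since $d\ge\gamma(N-1)$ and $N$ is large,
\[
p\gamma N/2\le r\le\delta d/2.
\]

We claim that every $r$-regular digraph $R'$ on $V$ with $|R\sm R'|\le\beta N^2$ is $(p\gamma/4)$-cut-dense. By~\eqref{eq:cut}, it suffices to consider sets $S$ with $|S|\le N/2$. Write $s=|S||V\sm S|$. If $|S|\le r/2$, then $e_{R'}(S,V\sm S)\ge|S|r/2\ge p\gamma s/4$. Otherwise $s\ge rN/4\ge p\gamma N^2/8$, so $\beta N^2\le p\gamma s/2$ and
\[
e_{R'}(S,V\sm S)\ge p\gamma s-2N^{7/4}-\beta N^2\ge p\gamma s/4.
\]
This proves the claim.

Suppose that we have decomposed $G$ into $t$ Hamilton cycles, an $r$-regular digraph $R_t$ with $|R\sm R_t|\le t\beta N$, and a $(d-r-t)$-regular digraph $H_t$. For $t=0$ we take $R_0=R$ and $H_0=G\sm R$. If $t<(1-\delta)d$, then $H_t$ has degree at least $\delta d/2$. By Lemma~\ref{lem:few} it has a factor $F$ with at most $2N/\log(\delta d/2)\le\mu N$ cycles, where $\mu$ is given by Lemma~\ref{lem:key} for the parameters $p\gamma/4$ and $\beta$. The digraph $R_t\cup F$ is regular, and is $(p\gamma/4)$-cut-dense by the claim. So it has a Hamilton cycle $C$ which uses at most $\beta N$ edges of $R_t$. Add $C$ to our collection and set
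\[
R_{t+1}=(R_t\cup F)\sm C,\qquad H_{t+1}=H_t\sm F.
\]
Then $R_{t+1}$ is $r$-regular and $|R\sm R_{t+1}|\le(t+1)\beta N$. We can therefore continue until $t\ge(1-\delta)d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A regular tripartite tournament $G$ on $N=3n$ vertices is an $n$-regular oriented graph. For $|S|\le N/2$, equation~\eqref{eq:cut} gives
\[
e_G(V\sm S,S)=e_G(S,V\sm S)\ge n|S|-\frac{|S|^2}{2}\ge\frac{n|S|}{4}\ge\frac{|S||V\sm S|}{12}.
\]
So Theorem~\ref{thm:general} applies with $\gamma=1/12$ and $d=n$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The concluding section of~\cite{DLPPS} asks for the degree thresholds for Hamilton decompositions of regular oriented graphs and of regular $r$-partite oriented graphs. For $r=3$ it asks for the threshold for approximate decompositions. Theorem~\ref{thm:general} determines all the approximate thresholds asymptotically.

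\begin{corollary}
Let $\eps,\delta>0$ and $r\ge2$, and let $G$ be a $d$-regular oriented graph on $N$ vertices, with $N$ sufficiently large. Suppose that $d\ge(\frac14+\eps)N$, or that $G$ is $r$-partite and $d\ge(\frac{r-1}{4r}+\eps)N$. Then $G$ has at least $(1-\delta)d$ edge-disjoint Hamilton cycles.
\end{corollary}

\begin{proof}
A set $S$ spans at most $|S|^2/2$ edges, and at most $(1-1/r)|S|^2/2$ if $G$ is $r$-partite. Applying~\eqref{eq:cut} with $|S|\le N/2$ shows that $G$ is $\eps$-cut-dense in either case.
\end{proof}

Neither constant can be lowered, as two disjoint copies of a regular tournament or of a regular $r$-partite tournament show. In particular, the threshold for tripartite oriented graphs on $3n$ vertices is $(1/2+o(1))n$.

Our method does not give exact decompositions, such as the one that \cite[Theorem 1.2]{DLPPS} derives from the K\"uhn--Osthus theorem for denser tripartite digraphs. Indeed, Granet's example shows that regularity and cut-density cannot guarantee one. It would be interesting to know how small the loss can be made.

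\begin{question}
Given $\gamma>0$, is there a constant $c$ such that every $d$-regular $\gamma$-cut-dense digraph has at least $d-c$ edge-disjoint Hamilton cycles?
\end{question}

\end{document}
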